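\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gauss--Seidel splitting in three dimensions]{Stability and instability of the Gauss--Seidel splitting of the grad-div operator in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Guermond and Minev that their Gauss--Seidel artificial compressibility scheme is unconditionally stable in three dimensions. The scheme is stable for every admissible viscous operator if and only if the ratio of the grad-div coefficient to the viscosity is below an explicit constant, which is about $32.3$. For the Stokes equations with constant coefficients the answer depends on the domain. The conjecture holds for all values of the coefficients in rectangular boxes and in smooth domains, but there is a convex polyhedron in which the scheme is exponentially unstable for every time step.
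\end{abstract}

\maketitle

\section{Introduction}
The artificial compressibility schemes of \cite{GM15} contain an implicit term $\nabla(\varpi\DIV u)$ that couples the components of the velocity. Guermond and Minev \cite{GM17} removed this coupling by one Gauss--Seidel sweep per time step. They proved unconditional stability in two dimensions, and in three dimensions after adding a first-order perturbation (see \cite{GM17}, Theorems 3.1 and 3.5). For the unperturbed three-dimensional scheme, on which their high-order computations are based, they conjectured unconditional stability (see \cite{GM17}, section 3.4). Later, Minev and Vabishchevich \cite{MV} proved that the sweep is stable in any dimension when there is no pressure, and Fiordilino, Layton and Rong \cite{FLR} analyzed a lagged modular variant in two dimensions. Layton and Xu \cite{LX} sharpened the three-dimensional result for a Jacobi splitting and listed the triangular splitting as an open problem.

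For a symmetric viscous operator the scheme is a proximal form of the three-block alternating direction method of multipliers. That method converges for small penalty parameters under strong convexity assumptions (see \cite{CHY}), and it can diverge when the constraint blocks are nearly parallel (see \cite{CHYY}). The latter example suggested the thin domains used below. It does not apply directly, because here the blocks must be the three partial derivatives.

The present paper decides the conjecture. Let $\nu$ be the coercivity constant of the viscous operator. Under the hypotheses of \cite{GM17} we find the exact range of $\varpi/\nu$ in which stability always holds (Theorem~\ref{Thm:sharp}). For the operator $-\nu\Delta$ we prove the conjecture, with no restriction on $\varpi/\nu$, in boxes and in smooth domains, and in a cube the estimate is also uniform in time (Theorem~\ref{Thm:stokes}). We then show that uniformity in time fails in some ellipsoids (Theorem~\ref{Thm:ellipsoid}), and that the conjecture itself fails in a convex pyramid (Theorem~\ref{Thm:pyramid}).

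\section{Preliminaries}
\subsection{Formulation of the problem}
Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. The space $\mathbf V=H^1_0(\Omega)^3$ is normed by $\|\nabla u\|$, and $\|\cdot\|_{-1}$ is the dual norm. A real bounded operator $A:\mathbf V\to\mathbf V'$ is \emph{admissible} if $Au=(A_1u_1,A_2u_2,A_3u_3)$ and $(Au,u)\ge\nu\|\nabla u\|^2$, where $\nu>0$ is given. As in \cite{GM17}, symmetry is not required. The coefficient $\varpi$ is smooth and positive on $\overline\Omega$, with maximum $\bar\varpi$. For a time step $\tau>0$ the scheme is
\begin{equation}\label{GS}
\begin{aligned}
&\frac{u_i^{n+1}-u_i^n}{\tau}+A_iu_i^{n+1}-\partial_i\Big(\varpi\sum_{j\le i}\partial_ju_j^{n+1}+\varpi\sum_{j>i}\partial_ju_j^n\Big)=f_i^{n+1}-\partial_ip^n,\quad i=1,2,3,\\
&p^{n+1}=p^n-\varpi\DIV u^{n+1}.
\end{aligned}
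\end{equation}
Set $\delta_tu^n=u^n-u^{n-1}$, $Du=(\partial_1u_1,\partial_2u_2,\partial_3u_3)$ and $\Upsilon(u,v)=\sum_{i<j}(\varpi\partial_ju_j,\partial_iv_i)$. The momentum equation then reads
\begin{equation}\label{weak}
\tau^{-1}(\delta_tu^n,v)+(Au^n,v)-(p^n,\DIV v)=(f^n,v)+\Upsilon(\delta_tu^n,v),\qquad v\in\mathbf V.
\end{equation}
Dropping $\Upsilon$ gives the \emph{unsplit} scheme. We note that
\begin{equation}\label{Ups}
|\Upsilon(u,v)|\le2\bar\varpi\|\nabla u\|\|\nabla v\|,\qquad
2\Re\Upsilon(u,u)=\|\varpi^{\frac12}\DIV u\|^2-\|\varpi^{\frac12}Du\|^2 .
\end{equation}

Let $N=\lfloor T/\tau\rfloor\ge1$. The estimate in question is
\begin{multline}\label{S}
\max_{n\le N}\|u^n\|^2+\tau\max_{n\le N}\|\varpi^{-\frac12}p^n\|^2+\sum_{n=1}^N\big(\|\delta_tu^n\|^2+\nu\tau\|\nabla u^n\|^2\big)\\
\le c\Big(\|u^0\|^2+\tau\|\varpi^{-\frac12}p^0\|^2+\tau\sum_{i=2}^3\|\varpi^{\frac12}\partial_iu_i^0\|^2+\frac\tau\nu\sum_{n=1}^N\|f^n\|_{-1}^2\Big).
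\end{multline}
Following \cite{GM17}, we call the scheme \emph{unconditionally stable} if, for every $T$, \eqref{S} holds with $c$ independent of $\tau$. By \eqref{Ups} each step is a coercive problem, and testing it with $u^{n+1}$ shows that \eqref{S} always holds with $c=C^N$, where $C$ depends only on $\bar\varpi/\nu$. For $f=0$ we denote by $G$ the map $(u^n,p^n)\mapsto(u^{n+1},p^{n+1})$. It acts on $\mathbf V\times L^2(\Omega)$, with the squared norm $\|u\|^2+\nu\tau\|\nabla u\|^2+\tau\|\varpi^{-\frac12}p\|^2$. All spaces are complexified from now on.

\subsection{A resolvent criterion}
For an amplification factor $z\ne0,1$, put $w=1-1/z$ and $\zeta=1/w$. The region $|z|>1$, including $z=\infty$, corresponds to the disc $\mathbb D=\{|w-1|<1\}$, that is, to $\Re\zeta>\frac12$. Define $T_w:\mathbf V\to\mathbf V'$ by
\[
(T_wu,v)=\frac w\tau(u,v)+(Au,v)+\zeta(\varpi\DIV u,\DIV v)-w\Upsilon(u,v).
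\]

\begin{lemma}\label{Lem:crit}
\textup{(i)} Assume that $\nu\|\nabla u\|\le C_0\|(T_w-s\Delta)u\|_{-1}$ for all $u\in\mathbf V$, $w\in\partial\mathbb D\setminus\{0\}$ and $s\in[0,4\bar\varpi]$. Then $T_w$ is invertible on $\mathbb D$, and \eqref{S} holds with $c$ depending only on $C_0$ and $\bar\varpi/\nu$.

\textup{(ii)} If $T_w$ is not invertible, then $z$ is in the spectrum of $G$. In that case $\|G^n\|\ge|z|^n$ for all $n$, and any constant in \eqref{S} satisfies $c\ge\min(1,\nu/\bar\varpi)|z|^{2N}$.
\end{lemma}
\begin{proof}
(i) For $s=4\bar\varpi$, the operator $T_w-s\Delta$ is uniformly coercive on $\overline{\mathbb D}\setminus\{0\}$ by \eqref{Ups}. Suppose that for some $s$ its inverse exists and is bounded on this set. The maximum principle for bounded holomorphic functions, which allows one exceptional boundary point, bounds the inverse by $C_0/\nu$. A Neumann series then lets us decrease $s$ by any amount up to $\nu/(2C_0)$. After finitely many steps we obtain $\|T_w^{-1}\|\le C_0/\nu$ on $\mathbb D$.

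If the initial data vanish, the series $\hat u=\sum_nu^nz^{-n}$ and $\hat f=\sum_nf^nz^{-n}$ satisfy $T_w\hat u=\hat f$. Parseval's identity gives
\begin{equation}\label{l2}
\nu^2\sum_{n=1}^N\|\nabla u^n\|^2\le C_0^2\sum_{n=1}^N\|f^n\|_{-1}^2 .
\end{equation}
For general data, let $\bar u$ solve the unsplit scheme with the same data. Testing with $2\tau\bar u^n$ shows that $\bar u$ satisfies \eqref{S} with an absolute constant. The difference $u-\bar u$ solves \eqref{weak} with zero initial data and source $\Upsilon(\delta_t\bar u^n,\cdot)$. So \eqref{l2} bounds $\nu\tau\sum_n\|\nabla u^n\|^2$ by the right-hand side of \eqref{S}. Finally, $u$ solves the unsplit scheme with source $f^n+\Upsilon(\delta_tu^n,\cdot)$, which is now controlled, and \eqref{S} follows.

(ii) If $T_wu=0$, then $(u,-\zeta\varpi\DIV u)$ lies in the kernel of $z-G$. Next, let $X_f$ be the state reached from zero in one step with source $f$. If $X=G(X/z)+X_f$, then the velocity of $X$ solves $T_wu=f$. Hence $T_w$ is invertible whenever $z-G$ is. The lower bounds follow from the spectral radius formula.
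\end{proof}

\subsection{Circulant form of the splitting}
Let $\omega=e^{2\pi\ii/3}$ and $\DIV_ju=\sum_{l=1}^3\omega^{jl}\partial_lu_l$ for $j=0,1,2$. On $\mathbf V$ we have $\|\nabla u\|^2=\|\DIV u\|^2+\|\curl u\|^2$. Applying this identity to the field $(\omega^{jl}u_l)_l$ gives the first of the relations
\begin{equation}\label{divj}
\|\DIV_ju\|\le\|\nabla u\|,\qquad\sum_j|\DIV_ju|^2=3|Du|^2 .
\end{equation}
The last two terms in the definition of $T_w$ add up to $(\varpi M_wDu,Dv)$, where $(M_wa)_l=\zeta\sum_ka_k-w\sum_{k>l}a_k$ for $a\in\mathbb C^3$.

\begin{lemma}\label{Lem:circ}
Let $w\ne0,\pm1$ and $\xi^3=1-w^2$. Set $b_j=(1-\omega^j\xi)^{-1}$, $\mu_j=-wb_j$ and $R=\operatorname{diag}(\xi,\xi^2,\xi^3)$. Then
\begin{equation}\label{circ}
(RT_wR^{-1}u,v)=\frac w\tau(u,v)+(Au,v)-\frac13\sum_{j=0}^2\mu_j(\varpi\DIV_ju,\DIV_jv).
\end{equation}
Moreover $b_0+b_1+b_2=3\zeta^2$, and the $\mu_j$ are the eigenvalues of $-M_w$ and the roots of
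\begin{equation}\label{cubic}
\zeta\mu^3+3\zeta^2\mu^2+3\zeta\mu+1=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $q=M_wa$ and $q_0=\xi^3q_3$. Then $q_l-q_{l-1}=wa_l$ for $l=1,2,3$. Thus $\tilde q=Rq$ and $\tilde a=Ra$ satisfy $\tilde q_l-\xi\tilde q_{l-1}=w\tilde a_l$, with indices modulo $3$. Multiplying by $\omega^{jl}$ and summing gives $\sum_l\omega^{jl}\tilde q_l=-\mu_j\sum_l\omega^{jl}\tilde a_l$. Since $R$ commutes with $A$, this proves \eqref{circ}. The remaining identities follow from $\sum_jb_j=3/(1-\xi^3)$ and $(1+w/\mu_j)^3=1-w^2$.
\end{proof}

Since $A$ is real, it suffices to check the hypothesis of Lemma~\ref{Lem:crit}(i) for $z=e^{\ii\theta}$ with $0<\theta\le\pi$. There $\zeta=\frac12-\ii y$, and we choose $\xi=re^{-\ii\alpha}$, where
\begin{equation}\label{param}
y=\tfrac12\cot\tfrac\theta2,\qquad r^6=5-4\cos\theta,\qquad3\alpha=\theta-\arctan\frac{\sin\theta}{2-\cos\theta}.
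\end{equation}
Both $r$ and $\alpha$ increase with $\theta$, and $0<\alpha\le\theta/3$. The condition number of $R$ is less than $3$.

\section{General viscous operators}
\begin{lemma}\label{Lem:one}
For $0<\theta\le\pi$ we have $\Re\mu_0<0$ and $\Re\mu_2<0$. Moreover $\mu_1\to0$ as $\theta\to0$, and $\Re\mu_1>0$ for small $\theta$.
\end{lemma}
\begin{proof}
As $\theta\to0$ we have $w\sim\ii\theta$ and $b_1\to\frac12+\frac{\ii}{2\sqrt3}$, which proves the claims on $\mu_1$. The numbers $X_j=\omega^j\xi\zeta$ are the three distinct roots of $X^3=\zeta^3-\zeta$. Since $1/\mu_j=X_j-\zeta$, the sign of $\Re\mu_j$ is that of $\Re X_j-\frac12$. At $y=0$ we have $X^3=-\frac38$, so all three signs are negative. If $X=\frac12+\ii t$ is a root, then
\[
t^2=y^2+\tfrac13,\qquad t(\tfrac5{12}-y^2)=y(y^2+\tfrac14).
\]
Eliminating $t$ gives $y^4+\frac16y^2=\frac{25}{432}$. This determines $y>0$, and then $t$, uniquely. So at most one of the branches $X_j$ ever meets the line $\Re X=\frac12$, and that branch is $X_1$.
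\end{proof}

We can therefore define
\begin{equation}\label{rho}
\varrho_*=3\Big/\max_{0<\theta\le\pi}\Re\frac{1-e^{-\ii\theta}}{re^{\ii(2\pi/3-\alpha)}-1}\ \in(0,\infty).
\end{equation}
Numerical evaluation places the maximum near $\theta=0.75$ and gives $\varrho_*\approx32.3$. The proofs do not use this value.

\begin{theorem}\label{Thm:sharp}
\textup{(i)} If $\bar\varpi<\varrho_*\nu$, the algorithm \eqref{GS} is unconditionally stable for every $\Omega$ and every admissible $A$. The constant in \eqref{S} depends only on $\bar\varpi/\nu$.

\textup{(ii)} If $\varpi\ge\varrho_*\nu$ is constant, then in every domain $\Omega$ there is an admissible $A$ for which \eqref{GS} is not unconditionally stable. If $\varpi>\varrho_*\nu$, there is a number $z$ with $|z|>1$ that lies in the spectrum of $G$ for every $\tau>0$.
\end{theorem}
\begin{proof}
(i) By \eqref{circ}, \eqref{divj} and Lemma~\ref{Lem:one}, we have on the unit circle
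\begin{equation}\label{coer}
\Re(RT_wR^{-1}u,u)\ge\big(\nu-\tfrac13\bar\varpi\max(\Re\mu_1,0)\big)\|\nabla u\|^2\ge(\nu-\bar\varpi/\varrho_*)\|\nabla u\|^2 .
\end{equation}
The same holds for $T_w-s\Delta$, so Lemma~\ref{Lem:crit}(i) applies.

(ii) The largest real part of an eigenvalue of $-M_w$ is continuous in $w$. It equals $-1$ at $w=1$ and $3/\varrho_*$ at some point of $\partial\mathbb D\setminus\{0\}$. Hence there are $z\ne1$ with $1\le|z|<\infty$, a vector $a\ne0$ and a number $\mu$ such that $M_wa=-\mu a$ and $\Re\mu=3\nu/\varpi$. If $\varpi>\varrho_*\nu$, we can take $|z|>1$.

Write $\varpi\mu=3(\nu+\ii\beta)$, and let $\mathcal H$ be the Fourier multiplier with symbol $\ii\operatorname{sign}k_1$. It is real and skew-adjoint on $L^2(\mathbb R^3)$. Extending functions by zero, we define an admissible operator by
\[
(Au,v)=\nu(\nabla u,\nabla v)+\beta(\mathcal H\nabla u,\nabla v).
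\]
Take $0\ne\phi\in C_c^\infty(\Omega)$ and $u_\lambda=\lambda^{-1}\phi\,e^{\ii\lambda(x_1+x_2+x_3)}a$. As $\lambda\to+\infty$, the norm $\|\nabla u_\lambda\|$ has a positive limit, $\|u_\lambda\|\to0$, and $\|\mathcal H\nabla u_\lambda-\ii\nabla u_\lambda\|\to0$. Therefore, for each fixed $\tau$,
\[
T_wu_\lambda=\lambda^2\big(3(\nu+\ii\beta)-\varpi\mu\big)u_\lambda+o(1)=o(1)\quad\text{in }\mathbf V'.
\]
If $|z|>1$, we conclude by Lemma~\ref{Lem:crit}(ii). If $|z|=1$, take the initial data $X_\lambda=(u_\lambda,-\zeta\varpi\DIV u_\lambda)$, which satisfy $(G-z)X_\lambda\to0$. Letting $\lambda\to\infty$ in \eqref{S} gives $\nu N\le c\,\varpi(1+|\zeta|^2)$. So $c$ is unbounded as $\tau\to0$.
\end{proof}

\section{Stability for the Stokes operator}
In the rest of the paper $A=-\nu\Delta$ and $\varpi$ is constant. We set $\sigma=\nu/\varpi$ and $\kappa=1/(\tau\varpi)$. Boxes and cubes have edges parallel to the coordinate axes. When $\varpi/\nu$ is large, testing with $u$ alone no longer suffices. We will also test with a solenoidal field close to the Leray projection of $u$, and the next two lemmas restore the no-slip condition for that field.

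\subsection{Boundary layer correctors}
Let $\varphi\in H^2(\Omega)$ have zero mean and zero normal derivative. Put $Z=\|\Delta\varphi\|$ and $Y=\kappa^{1/2}\|\nabla\varphi\|$. In this subsection $C$ depends only on $\Omega$.

\begin{lemma}\label{Lem:box}
Let $\Omega$ be a cube, or let $\Omega$ be a box and $\kappa$ be large enough. There is a linear map $\varphi\mapsto\psi\in H^1(\Omega)^3$ such that $\phi=\nabla\varphi-\psi$ belongs to $\mathbf V$ and
\[
\|D\psi\|^2\le0.022Z^2,\qquad\kappa\|\psi\|^2\le0.312YZ+\mathcal E,\qquad\|\nabla\phi\|\le Z+(55Z^2+7.8YZ+\mathcal E)^{1/2}.
\]
Here $\mathcal E=0$ for a cube, and $\mathcal E=C\kappa^{-1/2}Y(Y+Z)$ otherwise.
\end{lemma}
\begin{proof}
Let $\Omega=\prod_i(0,L_i)$. For each $i$, expand $\partial_i\varphi=\sum_kf_{ik}(x')\,\mathrm s_k(x_i)$ in the normalized sines with wave numbers $k=\pi/L_i,2\pi/L_i,\dots$, where $x'$ stands for the other two variables. Let $\rho(x')$ be the distance to the boundary of the corresponding rectangle, and set
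\[
\psi_i=\sum_ke^{-\rho/\delta_k}f_{ik}\,\mathrm s_k,\qquad\delta_k^{-1}=50k+5\sqrt\kappa .
\]
On an interval $(0,L)$ we have $\frac12(|f(t)|^2+|f(L-t)|^2)\le L^{-1}\|f\|^2+\|f\|\|f'\|$. To see this, integrate $(|f|^2)'$ against $\frac12(1_{x>t}+1_{x>L-t})-x/L$, which is bounded by $\frac12$. Since $e^{-2\rho/\delta}\le\sum_{j\ne i}e^{-2\min(x_j,L_j-x_j)/\delta}$, it follows that
\[
\|e^{-\rho/\delta_k}f_{ik}\|^2\le\delta_kQ_{ik},\qquad Q_{ik}:=\sum_{j\ne i}\big(L_j^{-1}\|f_{ik}\|^2+\|f_{ik}\|\|\partial_jf_{ik}\|\big).
\]
The cosine series of $\varphi$ shows that $\|\nabla^2\varphi\|=Z$. Using $|\nabla\rho|=1$ and orthogonality in $x_i$, we get $\phi\in\mathbf V$ and
\begin{equation}\label{sums}
\|D\psi\|^2\le\sum_{i,k}\delta_kk^2Q_{ik},\quad\|\psi\|^2\le\sum_{i,k}\delta_kQ_{ik},\quad\|\nabla\phi\|\le Z+\Big(\sum_{i,k}\delta_k^{-1}Q_{ik}\Big)^{1/2}.
\end{equation}
Let $Z_1^2=\sum_i\|\partial_{ii}\varphi\|^2$ and $Z_2^2=Z^2-Z_1^2$. In a cube $L_j^{-1}\le k/\pi$, so the Cauchy--Schwarz inequality gives
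\[
\sum_{i,k}kQ_{ik}\le\tfrac2\pi Z_1^2+\sqrt2Z_1Z_2\le1.1Z^2,\qquad
\sum_{i,k}Q_{ik}\le\|\nabla\varphi\|\big(\tfrac2\pi Z_1+\sqrt2Z_2\big)\le1.56\|\nabla\varphi\|Z .
\]
Inserting these bounds into \eqref{sums} proves the result for a cube. In a general box, the terms $\|f_{ik}\|\|\partial_jf_{ik}\|$ obey the same bounds without $\frac2\pi$, so that $1.1$ improves to $1/\sqrt2$. The terms $L_j^{-1}\|f_{ik}\|^2$ add at most $C\kappa^{-1/2}Z^2$ to $\|D\psi\|^2$, and at most $\mathcal E$ to the other two estimates.
\end{proof}

\begin{lemma}\label{Lem:smooth}
Let $\Gamma=\partial\Omega$ be of class $C^\infty$ and let $\kappa$ be large enough. There is a solenoidal $\psi\in H^1(\Omega)^3$ such that $\nabla\varphi-\psi\in\mathbf V$ and
\[
\|\curl\psi\|^2\le1.5Z^2+0.9YZ+C\kappa^{-1/2}Y^2,\qquad\kappa\|\psi\|^2\le0.75YZ+C\kappa^{-1/2}Y^2 .
\]
\end{lemma}
\begin{proof}
We use normal coordinates on a collar $\Gamma\times[0,t_0)$, and first equip it with the product metric. Let $(e_k)$ be an orthonormal basis of $L^2(\Gamma)$ with $-\Delta_\Gamma e_k=\lambda_k^2e_k$. Write $\varphi=\sum_k\varphi_k(t)e_k$ and $g_k=\lambda_k\varphi_k$. Let $\lambda=\frac12\sqrt\kappa$, and let $\chi$ be a cut-off supported in $[0,t_0)$ and equal to $1$ near $0$. Set
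\[
\rho_k=\chi(t)\,te^{-(\lambda_k+\lambda)t},\qquad\psi^0=\sum_k\varphi_k(0)\big(\rho_k'\nabla_\Gamma e_k+\lambda_k^2\rho_ke_k\,\partial_t\big).
\]
This field is solenoidal for the product metric and equals $\nabla\varphi$ on $\Gamma$. Dividing it by the ratio of the Euclidean volume element to the product volume element, we obtain a solenoidal field $\psi$ in $\Omega$ with the same trace.

For $\rho=te^{-\mu t}$, the integrals of $\rho^2$, $(\rho')^2$ and $(\rho'')^2$ over $(0,\infty)$ are $1/(4\mu^3)$, $1/(4\mu)$ and $5\mu/4$. Hence, in the product metric and without the cut-off,
\begin{equation}\label{model}
\begin{gathered}
\|\curl\psi^0\|^2=\sum_k|g_k(0)|^2\!\int(\rho_k''-\lambda_k^2\rho_k)^2\le\sum_k(2\lambda_k+\tfrac54\lambda)|g_k(0)|^2,\\
\|\psi^0\|^2\le\frac1{4\lambda}\sum_k|g_k(0)|^2 .
\end{gathered}
\end{equation}
Likewise $\|\nabla\psi^0\|^2\le C\sum_k(\lambda_k+\lambda)|g_k(0)|^2$. The cut-off produces errors that are exponentially small in $\lambda$. Passing to $\psi$ and to the Euclidean metric changes the curl by $O(t|\nabla\psi^0|+|\psi^0|)$. So $\psi$ satisfies the bounds in \eqref{model} up to a factor $1+O(t_0)+o(1)$ as $\kappa\to\infty$.

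The Neumann condition gives $\|\nabla^2\varphi\|^2\le Z^2+C\|\nabla\varphi\|_{L^2(\Gamma)}^2$ (see \cite{Gr}, Theorem 3.1.1.1). We combine this with the trace inequality and with Bochner's identity on $\Gamma$. With the norms of $g_k$ taken on $(0,t_0)$, we obtain
\[
\sum_k\big(\lambda_k^2\|g_k\|^2+2\|g_k'\|^2\big)=\|\Delta_\Gamma\varphi\|^2+2\|\nabla_\Gamma\partial_t\varphi\|^2\le(1+O(t_0))Z^2+C_{t_0}\|\nabla\varphi\|^2 .
\]
Also $\sum_k\|g_k\|^2\le(1+O(t_0))\|\nabla\varphi\|^2$ and $|g_k(0)|^2\le2\|g_k\|\|g_k'\|+t_0^{-1}\|g_k\|^2$. Therefore
\begin{align*}
2\sum_k\lambda_k|g_k(0)|^2&\le(\sqrt2+O(t_0))Z^2+C_{t_0}\|\nabla\varphi\|^2,\\
\sum_k|g_k(0)|^2&\le(\sqrt2+O(t_0))Z\|\nabla\varphi\|+C_{t_0}\|\nabla\varphi\|^2 .
\end{align*}
Since $\sqrt2<1.5$, $\frac58\sqrt2<0.9$ and $\frac12\sqrt2<0.75$, it remains to fix $t_0$ small and then take $\kappa$ large.
\end{proof}

\subsection{Cubes, boxes and smooth domains}
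\begin{theorem}\label{Thm:stokes}
The estimate \eqref{S} holds with $c$ independent of $\tau$ and of $T$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\Omega$ is any Lipschitz domain, $\varpi\le55\nu$, and $\tau>0$ is arbitrary;
\item[(ii)] $\Omega$ is a cube, and $\nu,\varpi,\tau>0$ are arbitrary;
\item[(iii)] $\Omega$ is a box or a $C^\infty$ domain, $\nu,\varpi>0$ are arbitrary, and $\tau\le\tau_0(\Omega,\nu,\varpi)$.
\end{enumerate}
In particular, the algorithm \eqref{GS} is unconditionally stable in every box and every smooth domain, for all $\nu$ and $\varpi$.
\end{theorem}
\begin{proof}
The last statement follows from (iii), because for $\tau>\tau_0$ there are at most $T/\tau_0$ steps. For the others we verify the hypothesis of Lemma~\ref{Lem:crit}(i) by contradiction.

If it fails, there are sequences of parameters $\theta\in(0,\pi]$, $\sigma\in[\nu/\varpi,\nu/\varpi+4]$ and $\kappa>0$, and of fields $u$ with $\|\nabla u\|=1$, along which $RT_wR^{-1}u\to0$ in $\mathbf V'$. In case (iii) we also have $\kappa\to\infty$. We omit the sequence index. By \eqref{coer} and Lemma~\ref{Lem:one}, $\theta$ stays away from $0$. Dividing \eqref{circ} by $w\varpi$, we obtain
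\begin{equation}\label{b}
\mathfrak b(u,v):=\kappa(u,v)+\sigma\zeta(\nabla u,\nabla v)+\frac13\sum_jb_j(\DIV_ju,\DIV_jv)=o(1)\|\nabla v\|,\qquad v\in\mathbf V.
\end{equation}

\emph{Step 1: the range $\theta\ge\frac23$.} We have $(1-\xi)b_0=1$ and $\Im(1-\xi)>0$. The argument of $(1-\xi)\zeta=w/(1+\xi+\xi^2)$ lies strictly between $\frac{\pi-\theta}2$ and $\frac{\pi-\theta}2+2\alpha<\pi$, so its imaginary part is positive. Furthermore
\begin{align*}
\Im\big((1-\xi)b_1\big)&=\sqrt3\,r|b_1|^2\big(\cos(\tfrac\pi3-\alpha)-\tfrac r2\big),\\
\Im\big((1-\xi)b_2\big)&=\sqrt3\,r|b_2|^2\big(\tfrac r2-\cos(\tfrac\pi3+\alpha)\big)>0 .
\end{align*}
At $\theta=\frac23$, \eqref{param} gives $r<1.109$ and $0.0651<\alpha<0.0653$, so $r<1.11<2\cos(\frac\pi3-\alpha)$. The inequality $r<2\cos(\frac\pi3-\alpha)$ persists for larger $\theta$, because
\[
\frac{d\log r}{d\alpha}=\frac13\tan\frac{\pi-\theta}2\le\tan\frac{\pi-\theta}3\le\tan(\tfrac\pi3-\alpha).
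\]
Here we used $\tan\frac x2\le3\tan\frac x3$ for $0\le x\le2.5$. Thus $\Im\big((1-\xi)\mathfrak b(u,u)\big)$ is bounded below by a positive constant for $\frac23\le\theta\le\pi$. By \eqref{b} we may therefore assume that $\theta\le\frac23$.

\emph{Step 2: testing with $u$.} We now have $y\ge1.444$, $1\le r\le1.109$ and $0<\alpha\le0.0653$. Let $\beta_1=\frac\pi3+\alpha$ and $\beta_2=\frac\pi3-\alpha$. For $j=1,2$,
\[
|b_j|^{-2}=r(r+r^{-1}+2\cos\beta_j),\qquad\Re b_j=\tfrac12-\tfrac12(r^2-1)|b_j|^2,\qquad\Im b_j=(-1)^{j+1}r|b_j|^2\sin\beta_j .
\]
Since $r+r^{-1}\ge2$ and $\beta_j\le1.1125$, it follows that
\begin{equation}\label{bj}
|b_j|\le0.589,\qquad0.464\le\Re b_j\le\tfrac12,\qquad0\le-\Im b_2\le\Im b_1\le0.311 .
\end{equation}
Put $m=\kappa\|u\|^2$, $E=\|\nabla u\|^2$, $S=\|\DIV u\|^2$ and $t_j=\frac13\|\DIV_ju\|^2$. Recall that $b_0=3\zeta^2-b_1-b_2$ and $\zeta^2=\frac14-y^2-\ii y$. The imaginary and real parts of \eqref{b} with $v=u$ give
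\[
y(\sigma E+S)\le0.311t_1+o(1),\qquad m+0.464t_1\le(y^2+\tfrac1{12})S+o(1).
\]
Thus $t_1$ is bounded below, and we rescale $u$ so that $t_1=1$. Then $E\ge3$ by \eqref{divj}, and $E,S,m,y$ are bounded.

From now on we pass to subsequences along which all bounded scalar quantities converge, and we denote the limits by the same letters. Set $g=\sigma yE$ and $h=yS$. The first inequality gives $S\le0.311/1.444$. Multiplying the second by $S$, we find
\begin{equation}\label{gh}
g+h\le0.311,\qquad0.446S+mS\le h^2,\qquad S>0 .
\end{equation}
In particular $h\ge0.446/y$, and hence
\[
3\sigma\le\frac gy\le\frac{0.311}y-\frac{0.446}{y^2}\le\frac{0.311^2}{4\cdot0.446}<\frac3{55}.
\]
This proves (i).

\emph{Step 3: testing with a solenoidal field.} Suppose that $\phi=\nabla\varphi-\psi\in\mathbf V$ satisfies $\DIV\phi=\DIV u$, and that $\|\nabla\phi\|$ and $W=\sqrt\kappa\|\psi\|$ are bounded. The field $v=u-\phi$ is solenoidal, hence orthogonal to $\nabla\varphi$. Since $u+\psi=v+\nabla\varphi$, we get
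\[
\kappa\Re(u,v)=\kappa\|v\|^2-\kappa\Re(\psi,v)\ge-\tfrac14W^2,\qquad Y\le\sqrt m+W .
\]
Let $d=\max_{j=1,2}\|\DIV_j\phi\|/\sqrt3$, and note that $\sigma|\zeta|\sqrt E=g|\zeta|/(y\sqrt E)\le0.612g$. The real part of \eqref{b} and the bounds \eqref{bj} give, in the limit,
\[
0.464(1+t_2)\le\tfrac14W^2+0.612g\|\nabla\phi\|+0.589(1+\sqrt{t_2})d .
\]
Using Young's inequality to remove $t_2$, and then \eqref{gh}, we arrive at
\begin{equation}\label{key}
0.464\le\tfrac14W^2+0.612(0.311-h)\|\nabla\phi\|+0.589d+0.187d^2 .
\end{equation}

\emph{Step 4: cubes and boxes.} Take $\psi$ from Lemma~\ref{Lem:box}. The linear map $\Delta\varphi\mapsto\DIV\psi$ acts on functions of zero mean and has norm at most $\sqrt{0.066}<0.257$. So we can choose $\varphi$ such that $\DIV\phi=\Delta\varphi-\DIV\psi=\DIV u$, and then $Z\le\sqrt S/0.743$. By Poincar\'e's inequality $\mathcal E\le CYZ$, so $W^2\le C(\sqrt m+W)Z$. Hence $W$, $Y$ and $\|\nabla\phi\|$ are bounded, and $\mathcal E\to0$.

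By \eqref{gh}, $\sqrt S\le1.5h$ and $Z\le2.02h$. The cosine series shows that $\|\DIV_j\nabla\varphi\|\le Z$. With \eqref{divj} this gives
\[
\|\DIV_j\phi\|\le\sqrt S+\|\DIV\psi\|+\|\DIV_j\psi\|\le\sqrt S+\sqrt6\,\|D\psi\|,\qquad\text{so}\quad d\le1.29h .
\]
Next, \eqref{gh} and the Cauchy--Schwarz inequality give
\[
0.743\,YZ\le(\sqrt m+W)\sqrt S\le h(1+2.25W^2)^{1/2}.
\]
Since $W^2\le0.312YZ$ and $h\le0.311$, we deduce first that $W^2\le0.152$ and then that $YZ\le1.56h$. Consequently
\[
W^2\le0.49h,\qquad\|\nabla\phi\|\le2.02h+(225h^2+12.2h)^{1/2}\le17.02h+0.41 .
\]
The right-hand side of \eqref{key} is then at most $0.0781+3.871h-10.1h^2<0.45$, a contradiction.

\emph{Step 5: smooth domains.} Solve the Neumann problem $\Delta\varphi=\DIV u$, so that $Z=\sqrt S$ and $Y\le\sqrt m$, and take $\psi$ from Lemma~\ref{Lem:smooth}. In the limit, \eqref{gh} gives $W^2\le0.75h$ and
\[
3d^2\le\|\nabla\phi\|^2=S+\|\curl\psi\|^2\le2.5S+0.9\sqrt{mS}\le(2.38h+0.19)^2 .
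\]
The resulting bound for the right-hand side of \eqref{key} increases on $0\le h\le0.311$, and it is less than $0.44$ at $h=0.311$. This contradiction completes the proof.
\end{proof}

\section{Instability for the Stokes operator}
We will use the following standard fact twice. Let $L_\lambda$ be a holomorphic family of Fredholm operators of index zero on a connected open set. Assume that it is invertible at some point and singular at $\lambda_0$. By the analytic Fredholm theorem, it is invertible on the boundary of every sufficiently small closed disc $\mathcal D$ centered at $\lambda_0$. Then every holomorphic family that is close enough to $L_\lambda$ on $\mathcal D$ is singular somewhere in $\mathcal D$. Indeed, the maximum principle would otherwise give a uniform bound for the inverses at $\lambda_0$. We refer to this fact as \emph{persistence}.

\subsection{Ellipsoids}
The first example uses a polynomial solution of the kind known for the Cosserat spectrum of an ellipsoid (see \cite{CCDL} and the references therein).

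\begin{theorem}\label{Thm:ellipsoid}
Let $\varpi\ge78\nu$ and $\Omega=\{3\sigma|x|^2+(1-3\sigma)(x_1+x_2+x_3)^2<1\}$. For every sufficiently large $\tau$, the spectral radius of $G$ is greater than $1$.
\end{theorem}
\begin{proof}
Write $T_w/\varpi=w\kappa I+T_w^0$. Let $2\Phi=1-3\sigma|x|^2-(1-3\sigma)(x_1+x_2+x_3)^2$. Then $\partial_{ii}\Phi=-1$ and $\partial_{ij}\Phi=-(1-3\sigma)$ for $i\ne j$. Hence, for $a\in\mathbb C^3$, the field $a\Phi\in\mathbf V$ satisfies
\[
T_w^0(a\Phi)=3\sigma(1+\zeta)a+(1-3\sigma)M_wa .
\]
Set $K=(1-3\sigma)/(3\sigma)\ge25$. The right-hand side vanishes for some $a\ne0$ when $\mu=(1+\zeta)/K$ solves \eqref{cubic}, that is, when
\[
\zeta(1+\zeta)^3+3K\zeta^2(1+\zeta)^2+3K^2\zeta(1+\zeta)+K^3=0 .
\]
In the variable $\eta=2\zeta-1$ this equation becomes $\sum_{k=0}^4a_k\eta^k=0$, with
\begin{gather*}
a_4=3K+1,\qquad a_3=24K+10,\qquad a_2=12K^2+66K+36,\\
a_1=48K^2+72K+54,\qquad a_0=16K^3+36K^2+27K+27 .
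\end{gather*}
The Hurwitz determinant is
\[
a_3a_2a_1-a_4a_1^2-a_3^2a_0=64(-36K^5+798K^4+2171K^3+2394K^2+1188K+216).
\]
After division by $K^4$ it is decreasing in $K$, and it is negative at $K=25$. So there is a root with $\Re\eta>0$, and $T_w^0$ has a nontrivial kernel at some $w\in\mathbb D\setminus\{1\}$.

By the proof of Theorem~\ref{Thm:stokes}(iii), $w\kappa I+T_w^0$ is invertible on $\mathbb D$ for large $\kappa$. Hence its compact perturbation $T_w^0$ is Fredholm of index zero. Moreover, $T_1^0$ is coercive by \eqref{Ups}. By persistence, $T_w$ is singular somewhere in $\mathbb D\setminus\{1\}$ for all small $\kappa$, and Lemma~\ref{Lem:crit}(ii) applies.
\end{proof}

Thus the number $55$ in Theorem~\ref{Thm:stokes}(i) cannot be replaced by $78$, and the restriction on $\tau$ in (iii) cannot be removed for smooth domains.

\subsection{A convex polyhedron}
A cone contains features of every size, so an instability at its vertex affects every time step. The passage from a cone to its cross-section is the one used for the Cosserat spectrum in \cite{CCDL}. The treatment of the pressure below is a version of the decompositions used in lubrication theory (see, for instance, \cite{CLS}).

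\begin{theorem}\label{Thm:pyramid}
There are a convex pyramid $\Omega$, constants $\nu,\varpi>0$ and a number $z$ with $|z|>1$, such that $z$ lies in the spectrum of $G$ for every $\tau>0$. Hence the constant in \eqref{S} grows exponentially in $T/\tau$, and the algorithm \eqref{GS} is not unconditionally stable.
\end{theorem}
\begin{proof}
Let $(\mathbf e,\mathbf t,\mathbf n)$ be an orthonormal basis with $\mathbf n=(1,1,1)/\sqrt3$. Let $\ell(\eta)=1+\eta$, and let $\Sigma$ be the trapezoid $\{0<\eta<1,\ 0<s<\ell(\eta)\}$.

\emph{Step 1: a one-dimensional problem.} Let $\sigma_0\ge0$ and $\Re\lambda>0$. On the plane $\mathbf n^\perp$, the form $\sigma_0\lambda\,U\cdot\bar V-\frac13\sum_{i<j}U_j\bar V_i$ is represented by
\[
B=(\sigma_0\lambda+\tfrac16)I+\tfrac1{6\sqrt3}J,
\]
where $J$ is a rotation by a right angle. For real $k$, put $\nabla_kp=p'\mathbf t+\ii kp\,\mathbf e$, and define on $H^1(0,1)$
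\[
L_\lambda(p,q)=\int_0^1\ell p\bar q+\frac{\lambda^2}{12}\int_0^1\ell^3B^{-1}\nabla_kp\cdot\overline{\nabla_kq}.
\]
This is a holomorphic Fredholm family of index zero, and it is coercive for $\lambda>0$. When $\sigma_0=0$, its second term is $\frac38\lambda^2\mathfrak l(p,q)$, where
\[
\mathfrak l(p,q)=\int_0^1\ell^3\big(p'\bar q'+k^2p\bar q+\ii\beta k(p\bar q'+p'\bar q)\big),\qquad\beta=\pm1/\sqrt3 .
\]
At $k=0$, the problem $\mathfrak l(p,q)=\Lambda\int\ell p\bar q$ has the simple eigenvalue $0$ with eigenfunction $1$. This eigenpair continues analytically in $k$, and the terms of order $k$ give $p=1-\ii\beta k\eta+O(k^2)$. Taking $\bar q=e^{-\ii\beta k\eta}$, we obtain
\[
\Lambda=\frac43k^2\,\frac{\int\ell^3p\bar q}{\int\ell p\bar q}=\frac43k^2\,\frac{\int\ell^3}{\int\ell}\Big(1-2\ii\beta k\big(\tfrac{49}{75}-\tfrac59\big)+O(k^2)\Big).
\]
The two fractions are the centroids of $\ell^3$ and $\ell$. Fix a small $k\ne0$ for which $\Lambda$ is not real. Then $\lambda^2=-8/(3\Lambda)$ has a root with positive real part, and $L_\lambda$ is singular there. By persistence, we can fix $\sigma_0>0$ and a closed disc $\mathcal D\subset\{\Re\lambda>0\}$ such that $L_\lambda$ is invertible on $\partial\mathcal D$ and singular at some $\lambda_1\in\mathcal D$.

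\emph{Step 2: the thin cross-section.} Let $1/\epsilon$ be a large integer. On $H^1_0(\Sigma)^3$ define
\begin{gather*}
\nabla^\epsilon=\mathbf n\,\partial_s+\epsilon\,\mathbf t\,\partial_\eta+\epsilon\,\mathbf e\big(\ii k-\epsilon^2(\tfrac12+\eta\partial_\eta+s\partial_s)\big),\qquad\pi_U=\epsilon^{-1}\nabla^\epsilon\!\cdot U,\\
\mathfrak a(U,V)=\sigma_0\lambda(\nabla^\epsilon U,\nabla^\epsilon V)-\sum_{i<j}(\partial_j^\epsilon U_j,\partial_i^\epsilon V_i),\qquad
\mathfrak c_\lambda(U,V)=\mathfrak a(U,V)+\lambda^2(\pi_U,\pi_V).
\end{gather*}
By Poincar\'e's inequality in $s$, the norm $\|\nabla^\epsilon U\|$ is uniformly equivalent to $\|\partial_sU\|+\epsilon\|\partial_\eta U\|$. As in \eqref{Ups}, $\Re\mathfrak a(U,U)\ge\sigma_0\Re\lambda\|\nabla^\epsilon U\|^2-\frac12\epsilon^2\|\pi_U\|^2$.

Suppose that $\epsilon\to0$, that $\lambda_\epsilon\to\lambda$ in $\mathcal D$, and that $F_\epsilon\to F$ in $L^2(0,1)$. Suppose also that $p_\epsilon=\pi_{U_\epsilon}-F_\epsilon$ is bounded in $L^2(\Sigma)$ and that
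\begin{equation}\label{thin}
\mathfrak a(U_\epsilon,V)+\lambda_\epsilon^2(p_\epsilon,\pi_V)=0\qquad\text{for all }V .
\end{equation}
We claim that a subsequence of $p_\epsilon$ converges in $L^2(\Sigma)$ to some $p\in H^1(0,1)$, and that
\begin{equation}\label{limit}
L_\lambda(p,q)=-\int_0^1\ell F\bar q\qquad\text{for all }q\in H^1(0,1).
\end{equation}

Taking $V=U_\epsilon$ in \eqref{thin} bounds $\|\nabla^\epsilon U_\epsilon\|$. Hence $|(p_\epsilon,\pi_V)|\le C\|\nabla^\epsilon V\|$ for all $V$. Let $c_j$ be the mean of $p_\epsilon$ on the cell $\Sigma_j=\Sigma\cap\{j\epsilon<\eta<(j+2)\epsilon\}$, for $0\le j\le1/\epsilon-2$. In the variables $(\eta/\epsilon,s)$ these cells are convex, with uniformly bounded ratio of diameter to inradius. On such domains the divergence has a uniformly bounded right inverse from mean-zero $L^2$ to $H^1_0$ (see \cite{Ga}, Lemma III.3.1). So there are fields $V^j\in H^1_0(\Sigma_j)^3$, orthogonal to $\mathbf e$, with $\epsilon\pi_{V^j}=p_\epsilon-c_j$ on $\Sigma_j$ and $\|\nabla^\epsilon V^j\|\le C\|p_\epsilon-c_j\|_{L^2(\Sigma_j)}$. Testing with $\sum_jV^j$, and then comparing overlapping cells, we get
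\[
\sum_j\|p_\epsilon-c_j\|^2_{L^2(\Sigma_j)}\le C\epsilon^2,\qquad\sum_j|c_{j+1}-c_j|^2\le C\epsilon .
\]
Thus $p_\epsilon$ is within $C\epsilon$ of the piecewise linear interpolant of the $c_j$, which is bounded in $H^1(0,1)$. This proves the compactness.

Along a further subsequence, $U_\epsilon\rightharpoonup U$, $\partial_sU_\epsilon\rightharpoonup\partial_sU$ and $\epsilon\partial_\eta U_\epsilon\rightharpoonup0$ in $L^2$. The limit $U$ vanishes at $s=0$ and $s=\ell$. Since $\epsilon\pi_{U_\epsilon}\to0$, we have $U\cdot\mathbf n=0$. Passing to the limit in \eqref{thin}, with smooth compactly supported $V$ orthogonal to $\mathbf n$, gives $-B\partial_s^2U=\lambda^2\nabla_kp$. Therefore $\int_0^\ell U\,ds=\frac1{12}\lambda^2\ell^3B^{-1}\nabla_kp$. Finally, $(p_\epsilon+F_\epsilon,q)=-(U_\epsilon,\nabla_kq)+o(1)$ for $q\in H^1(0,1)$, and \eqref{limit} follows.

We now show that, for all small $\epsilon$, the form $\mathfrak c_\lambda$ is singular at some point of $\mathcal D$. Suppose instead that it is invertible on $\mathcal D$ along a sequence $\epsilon\to0$. For a fixed $F\in L^2(0,1)$, solve $\mathfrak c_\lambda(U,V)=\lambda^2(F,\pi_V)$. Then $p_\epsilon(\lambda)=\pi_U-F$ is holomorphic, so its norm attains its maximum on $\partial\mathcal D$. If these maxima were unbounded, normalizing and applying the claim would give a nonzero element of the kernel of $L_\lambda$ for some $\lambda\in\partial\mathcal D$. So they are bounded, and the claim shows that \eqref{limit} is solvable at $\lambda_1$ for every $F$. Then $L_{\lambda_1}$ has dense range and is Fredholm of index zero. It is therefore invertible, a contradiction.

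\emph{Step 3: the pyramid.} Fix $\epsilon$ so small that $\Re\lambda>\epsilon$ on $\mathcal D$, and fix $\lambda\in\mathcal D$ for which $\mathfrak c_\lambda$ is singular. Set
\[
\Omega=\{e^t(\mathbf e+\epsilon^2\eta\,\mathbf t+\epsilon^3s\,\mathbf n):\ t<0,\ (\eta,s)\in\Sigma\},\qquad\nu=\sigma_0\epsilon\varpi,\qquad\zeta=\lambda/\epsilon .
\]
Then $\Omega$ is a convex pyramid, and the corresponding $z$ satisfies $1<|z|<\infty$. Let $\gamma=-\frac12+\ii k\epsilon^{-2}$. For $u=e^{\gamma t}U(t,\eta,s)$ we have
\[
\nabla u=\epsilon^{-3}e^{(\gamma-1)t}(\nabla^\epsilon+\epsilon^3\mathbf e\,\partial_t)U,\qquad dx=\epsilon^5e^{3t}\,dt\,d\eta\,ds .
\]
So $\|\nabla u\|$ is equivalent to the $H^1$ norm of $U$ on $(-\infty,0)\times\Sigma$. Up to a constant factor, the form of $T_w$ becomes $\int\mathfrak c_\lambda(U,V)\,dt$, with $\nabla^\epsilon$ replaced by $\nabla^\epsilon+\epsilon^3\mathbf e\,\partial_t$, plus a mass term with weight $\kappa e^{2t}$.

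Take $U=L^{-1/2}\chi(t/L)U_0(\eta,s)$, where $0\ne\chi\in C_c^\infty(-2,-1)$, and let $L\to\infty$. The mass term tends to zero. So do all terms containing $\partial_t$, once this derivative has been moved from $V$ onto $U$. Hence, if $T_w$ is bounded below, so is $\mathfrak c_\lambda$. The same argument applies to the adjoints. Since $\mathfrak c_\lambda$ is singular, $T_w$ is singular for every $\kappa$, and Lemma~\ref{Lem:crit}(ii) concludes the proof.
\end{proof}

\section{Conclusions}
Unlike its two-dimensional counterpart, the three-dimensional Gauss--Seidel splitting is not unconditionally stable in general. Under the hypotheses of \cite{GM17}, stability is guaranteed exactly when $\bar\varpi<\varrho_*\nu$. For the Stokes operator the conjecture is true in boxes and in smooth domains, which is consistent with the Cartesian computations of \cite{GM17}. It is false in some convex polyhedra, so on general Lipschitz domains the perturbation added in Theorem 3.5 of \cite{GM17} cannot simply be omitted.

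Some questions remain open. For the Stokes operator, the threshold for stability uniform in time on all domains has only been located between $55$ and $78$. In boxes other than cubes, uniformity in time for all $\varpi/\nu$ has been proved only for small time steps. The analysis concerns the linear first-order scheme without spatial discretization, and it does not cover the high-order defect correction stages.

\end{document}
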